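\documentclass{amsart}
\usepackage{amssymb}

\title{Chains in the Bruhat order and a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\D{\mathfrak{D}}
\def\I{\mathcal{I}}
\def\HH{\mathcal{H}}
\def\id{\mathit{id}}
\def\Sym{\mathit{Sym}}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Postnikov and Stanley
on weighted sums over saturated chains in the Bruhat order of a Weyl
group. The theorem identifies these sums with the harmonic polynomials
dual to the Schubert classes, and computes them by differentiation and by
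integration. Our proof assumes no results from Schubert calculus or
invariant theory. It rests on one commutation relation, which holds both
in the Bruhat order and in the coinvariant algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Each covering relation in the Bruhat order on a Weyl group $W$ carries a
linear form, its Chevalley multiplicity. Multiplying these forms along a
saturated chain from $u$ to $w$ and adding over all such chains gives, up
to a factorial, a polynomial $\D_{u,w}$. The polynomials
$\D_w=\D_{\id,w}$ compute the degrees of the Schubert varieties in $G/B$.
Building on work of Bernstein, Gelfand, and Gelfand~\cite{BGG}, Postnikov
and Stanley~\cite{PS} showed that the $\D_w$ are the basis of harmonic
polynomials dual to the Schubert classes, and they gave two formulas.
The ``top-to-bottom'' formula obtains every $\D_{u,w}$ by differentiating
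the product of the positive coroots. The ``bottom-to-top'' formula
obtains $\D_w$ by repeatedly integrating the constant~$1$. We collect
these results, the central ones of~\cite{PS}, in Theorem~\ref{th:main}.
Our purpose is to prove them directly from the definitions.

The proof in~\cite{PS} starts from four theorems of Schubert calculus: the
Schubert basis theorem, the rule for applying a divided difference to a
Schubert class, Chevalley's formula~\cite{Chev2}, and Poincar\'e duality
in the Schubert basis. The product formula for the top polynomial, due in
this form to Stembridge~\cite{Ste}, is derived there from the Chern
character, Demazure's character formula, and Weyl's dimension formula.
Hamaker~\cite{Ham} gave a bijective proof of the duality statement in type
$A$, starting from Monk's rule. The four theorems also have algebraic
proofs; see \cite{BGG,Dem,Hil}, and \cite{Pra,RZ} for later treatments of
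Chevalley's formula. On that route one proves the braid relations for the
divided differences, commutes a linear form past the operator attached to
an arbitrary element of $W$, and gives separate arguments for the basis
theorem and for Poincar\'e duality.

We start instead from the Bruhat order. Its linear span has an up operator
for each vector and a down operator for each simple reflection. We check
that these obey the same Leibniz rule as multiplication and divided
differences in the coinvariant algebra. In neither space is a nonzero
element of positive degree killed by all down operators, and this forces
the two spaces to be isomorphic. The basis theorem, the divided difference
rule, Chevalley's formula, and the braid relations on the coinvariant
algebra all come from this one step. Poincar\'e duality is not needed,
because it is enough to turn chains upside down. We assume only the
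textbook facts on root systems listed in Section~\ref{sec:notations}.

The contribution is this shorter route; the statements are known, and the
individual devices have precedents. The Leibniz rule is a defining
relation of the nil-Hecke ring of Kostant and Kumar~\cite{KK}. Up and
down operators come from Stanley's differential posets~\cite{Sta}, and
Bruhat operators on the span of $W$ were studied in~\cite{BFP,KM}. The
closest relative of our Lemma~\ref{lem:comm} is a theorem of Lam and
Shimozono~\cite[Sect.~2.2]{LS}, whose proof uses the same cancellation
for the left weak order. Induction on degree by means of divided
differences goes back to Chevalley~\cite{Chev1} and Demazure~\cite{Dem},
and Section~\ref{sec:top} adapts Demazure's leading term argument.
The generating function $e^y$ is taken from~\cite{PS}.

The paper is arranged as follows. In Section~\ref{sec:notations}, we fix
notation. In Section~\ref{sec:polys}, we define the polynomials and state
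the theorem. In Section~\ref{sec:updown}, we compare the Bruhat order with
the coinvariant algebra. In Section~\ref{sec:top}, we determine one
normalizing constant. In Section~\ref{sec:proof}, we prove the theorem.
Section~\ref{sec:examples} contains corollaries and examples.

\section{Notations}
\label{sec:notations}

Let $\Phi$ be a reduced crystallographic root system spanning a rational
vector space $V$ with invariant scalar product $(x,y)$. Fix positive
roots $\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_r$. Put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$,
$s_\alpha(y)=y-(y,\alpha^\vee)\alpha$, and $s_i=s_{\alpha_i}$.
Let $W$ be the {\it Weyl group}, $\ell$ its length function, and
$w_\circ$ its longest element, of length $N=|\Phi^+|$.
Let $\rho$ be half the sum of the positive roots, so that
$(\rho,\alpha^\vee)>0$ for $\alpha\in\Phi^+$.
The {\it Bruhat order\/} has covers $u\lessdot us_\alpha$, where
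$\alpha\in\Phi^+$ and $\ell(us_\alpha)=\ell(u)+1$.

We use the following standard facts; see \cite[Ch.~1 and Sect.~5.10]{Hum}.
\begin{itemize}
\item[(a)] The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.
If $w_\circ=s_{i_1}\cdots s_{i_N}$, then the roots
$s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, $k=1,\dots,N$, are the
elements of $\Phi^+$.
\item[(b)] We have $\ell(ws_i)=\ell(w)\pm1$ and
$\ell(w_\circ w)=N-\ell(w)$. If $w\ne\id$, then $ws_i<w$ for some $i$.
If $w\ne w_\circ$, then $ws_i>w$ for some $i$.
\item[(c)] If $u\lessdot w$, $ws_i<w$, and $u\ne ws_i$, then $us_i<u$.
\end{itemize}
Fact (c) is a case of the subword property. Indeed, take a reduced word
for $w$ ending in $s_i$. Deleting one letter gives a reduced word for $u$,
and the deleted letter is not the last one.

To find the constant factor in the product formula, and nowhere else, we
use Weyl's denominator identity \cite[Ch.~VI, \S3.3]{Bou} in the group
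algebra of $V$:
\begin{equation}
\sum_{w\in W}(-1)^{\ell(w)}e^{w(\rho)}
=\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2}).
\label{eq:denominator}
\end{equation}

\section{Chain polynomials and Schubert classes}
\label{sec:polys}

In this section, we recall the definitions of~\cite{PS} and state the
theorem.
\smallskip

For $y\in V$, put $m_y(u,w)=(y,\alpha^\vee)$ if $u\lessdot w=us_\alpha$
with $\alpha\in\Phi^+$, and $m_y(u,w)=0$ if $w$ does not cover $u$. For
$u\leq w$ and $l=\ell(w)-\ell(u)$, define
$$
\D_{u,w}(y)=\frac1{l!}
\sum_{u=u_0\lessdot u_1\lessdot\cdots\lessdot u_l=w}
m_y(u_0,u_1)\cdots m_y(u_{l-1},u_l).
$$
Set $\D_{u,w}=0$ if $u\not\leq w$, and write $\D_w=\D_{\id,w}$.
These belong to the ring $\Q[V]$ of polynomial functions on $V$.

Let $\I_W\subset\Sym(V)$ be the ideal generated by the homogeneous
$W$-invariants of positive degree. The {\it coinvariant algebra\/} is the
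graded ring $R=\Sym(V)/\I_W$. (It is the cohomology ring of $G/B$, but we
will not use this.) We denote a polynomial and its coset by the same
letter. The {\it divided differences\/}
$$
A_i(f)=\frac{f-s_i(f)}{\alpha_i}
$$
on $\Sym(V)$ are linear over the invariants, so they act on $R$. There we
have $s_i=1-\alpha_iA_i$. For each $w$, choose a reduced decomposition
$w=s_{i_1}\cdots s_{i_l}$ and let $A_w=A_{i_1}\cdots A_{i_l}$, acting on
$R$. We will see that the choice does not matter. The {\it Schubert
classes\/} in $R$ are
$$
\sigma_w=A_{w^{-1}w_\circ}\bigl(\Delta/|W|\bigr),
\qquad\textrm{where }\Delta=\prod_{\alpha\in\Phi^+}\alpha .
$$

Let $x\in V$ act on $\Q[V]$ as the derivative in the direction $x$. This
extends to an action of $\Sym(V)$, in which we write $f(\partial)$ for the
operator given by $f$. The {\it D-pairing\/} is
$(f,g)_D=(f(\partial)g)(0)$. The space $\HH_W$ of {\it harmonic
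polynomials\/} consists of the $g\in\Q[V]$ killed by $f(\partial)$ for all
$f\in\I_W$. For harmonic $g$, both $f(\partial)g$ and $(f,g)_D$ make sense
for $f\in R$. Finally, define operators $I_i$ on $\Q[V]$ by
$$
(I_i\,g)(y)=\int_0^{(y,\alpha_i^\vee)}g(y-t\alpha_i)\,dt.
$$

\begin{theorem}
{\rm \cite[Corollary~6.1, Theorems~6.2 and~6.5, Corollary~9.2]{PS}}
\begin{enumerate}
\item All the $\D_{u,w}$ are harmonic. The $\D_w$ are a basis of $\HH_W$,
the $\sigma_w$ are a basis of $R$, and $(\sigma_u,\D_w)_D=\delta_{u,w}$.
\item For all $u,w\in W$, we have
$$
\D_{u,w}=\sigma_u(\partial)\,\sigma_{w_\circ w}(\partial)\,\D_{w_\circ}.
$$
\item We have $I_i\,\D_w=\D_{ws_i}$ if $ws_i>w$, and $I_i\,\D_w=0$
otherwise. Hence $\D_w=I_{i_l}\cdots I_{i_1}(1)$ for every reduced
decomposition $w=s_{i_1}\cdots s_{i_l}$.
\item The top polynomial is
$$
\D_{w_\circ}(y)=\prod_{\alpha\in\Phi^+}
\frac{(y,\alpha^\vee)}{(\rho,\alpha^\vee)}.
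$$
\end{enumerate}
\label{th:main}
\end{theorem}

\section{Up and down operators}
\label{sec:updown}

In this section, we show that the Bruhat order is a model for $R$.
\smallskip

Let $M$ be the vector space with basis $[w]$, $w\in W$, graded by length.
For $y\in V$ and $i=1,\dots,r$, define operators on $M$ by
$$
U_y[u]=\sum_{w}m_y(u,w)\,[w],
\qquad
A_i[w]=
\begin{cases}
[ws_i]&\textrm{if }ws_i<w,\\
0&\textrm{if }ws_i>w.
\end{cases}
$$
On $R$, let $U_y$ be multiplication by $y$. On both spaces, $U_y$ raises
the degree by one and $A_i$ lowers it by one.

\begin{lemma}
On both $R$ and $M$, we have $A_iU_y-U_{s_i(y)}A_i=(y,\alpha_i^\vee)$.
\label{lem:comm}
\end{lemma}

\begin{proof}
Write $s=s_i$. For $R$, divide the polynomial identity
$yf-s(yf)=(y-s(y))f+s(y)(f-s(f))$ by $\alpha_i$.

For $M$, let $\ell(u)=\ell(v)$. The coefficient of $[v]$ in
$(A_iU_y-U_{s(y)}A_i)[u]$ is
$$
m_y(u,vs)-m_{s(y)}(us,v).
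$$
If $u=v$, this is $(y,\alpha_i^\vee)$ when $us>u$, and it is
$-(s(y),\alpha_i^\vee)=(y,\alpha_i^\vee)$ when $us<u$.

Let $u\ne v$. Both terms vanish unless $vs=us_\alpha$ for some
$\alpha\in\Phi^+$. In that case $v=us\,s_{s(\alpha)}$, and $s(\alpha)$ is
positive because $\alpha\ne\alpha_i$. If $u\lessdot vs$, then (c) gives
$us<u$, so $us\lessdot v$. Conversely, if $us\lessdot v$, then $vs>v$,
since otherwise (c) would give $u<us$; so $u\lessdot vs$. Thus either
both terms vanish, or they are $(y,\alpha^\vee)$ and
$(s(y),s(\alpha)^\vee)$, which cancel.
\end{proof}

\begin{lemma}
In both $R$ and $M$, a homogeneous element of positive degree that is
killed by all the $A_i$ is zero.
\label{lem:kernel}
\end{lemma}

\begin{proof}
In $R$, such an element is fixed by every $s_i=1-\alpha_iA_i$. Averaging
a homogeneous representative over $W$ gives an invariant representative,
which lies in $\I_W$. In $M$, suppose that $[w]$, $w\ne\id$, occurs in an
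element $f$. If $ws_i<w$, then $[ws_i]$ occurs in $A_if$ with the same
coefficient.
\end{proof}

\begin{proposition}
The algebra $R$ has a basis $\tau_w$, $w\in W$, with $\tau_w$ homogeneous
of degree $\ell(w)$ and $\tau_{\id}=1$, such that
\begin{equation}
y\,\tau_u=\sum_w m_y(u,w)\,\tau_w,
\qquad
A_i\tau_w=
\begin{cases}
\tau_{ws_i}&\textrm{if }ws_i<w,\\
0&\textrm{if }ws_i>w.
\end{cases}
\label{eq:rules}
\end{equation}
\label{prop:model}
\end{proposition}

\begin{proof}
Let the operators act componentwise on $R\oplus M$. Let $\Gamma$ be the
graded subspace spanned by the vectors
$$
U_{y_1}\cdots U_{y_k}\,(1,[\id]),\qquad k\geq0,\quad y_1,\dots,y_k\in V.
$$
It is stable under the $U_y$. It is also stable under the $A_i$, because
Lemma~\ref{lem:comm} lets us move $A_i$ to the right until it kills
$(1,[\id])$.

The intersections of $\Gamma$ with $R\oplus0$ and with $0\oplus M$ are
graded, stable under the $A_i$, and zero in degree $0$. A nonzero
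homogeneous element of least degree in either would contradict
Lemma~\ref{lem:kernel}. So both projections of $\Gamma$ are injective.

The projection to $R$ is onto, since $V$ generates $R$. The image in $M$
contains $U_\rho^N[\id]$, which is a positive multiple of $[w_\circ]$.
As $[w]=A_i[ws_i]$ whenever $ws_i>w$, downward induction shows that the
image contains every $[w]$. Hence $\Gamma$ is the graph of a graded
isomorphism $M\to R$ that commutes with all the operators. Let $\tau_w$ be
the image of~$[w]$.
\end{proof}

Let $v=s_{i_1}\cdots s_{i_l}$ be any decomposition. By~\eqref{eq:rules},
the product $A_{i_1}\cdots A_{i_l}$ sends $\tau_w$ to $\tau_{wv^{-1}}$ if
$\ell(wv^{-1})=\ell(w)-l$, and to zero otherwise. So on $R$ this product
is $A_v$ if the decomposition is reduced, and zero if it is not.
In particular,
\begin{equation}
A_{w^{-1}w_\circ}\tau_{w_\circ}=\tau_w,
\qquad\textrm{and}\qquad
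A_u\tau_v=\delta_{u,v}\ \textrm{ for }\ell(u)\geq\ell(v).
\label{eq:Aw}
\end{equation}

\section{The top class}
\label{sec:top}

In this section, we identify the $\tau_w$ with the Schubert classes.
Let $J$ be the operator $\sum_{w\in W}(-1)^{\ell(w)}\,w$ on $R$.

\begin{lemma}
{\rm (cf.\ Demazure~\cite{Dem})}
We have $J=\Delta\,A_{w_\circ}$, and $\tau_w=\sigma_w$ for all $w\in W$.
\label{lem:top}
\end{lemma}

\begin{proof}
For $p\in R$, we have
$s_i\circ(p\,A_v)=s_i(p)\,A_v-\alpha_i\,s_i(p)\,A_iA_v$. By induction on
$l$, an element with reduced decomposition $w=s_{i_1}\cdots s_{i_l}$
therefore acts on $R$ as
$$
(-1)^l\,\beta_1\cdots\beta_l\,A_w+\sum_{\ell(v)<l}p_v\,A_v,
$$
where $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ and $p_v\in R$.
By (a), it follows that
$J=\Delta\,A_{w_\circ}+\sum_{v\ne w_\circ}q_v\,A_v$ for some $q_v\in R$.
Suppose that $v$ is a shortest element with $q_v\ne0$. Then $J\tau_v=q_v$
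by~\eqref{eq:Aw}. But $A_i\tau_v=0$ for some $i$, so $s_i$ fixes $\tau_v$,
and $Js_i=-J$ gives $J\tau_v=0$. This contradiction proves the first
claim.

By~\eqref{eq:rules}, we have
$s_i\tau_{w_\circ}=\tau_{w_\circ}-\alpha_i\tau_{w_\circ s_i}
=\tau_{w_\circ}-2\tau_{w_\circ}=-\tau_{w_\circ}$. Hence
$|W|\,\tau_{w_\circ}=J\tau_{w_\circ}=\Delta$, and the second claim follows
from~\eqref{eq:Aw}.
\end{proof}

\section{Proof of the formulas for $\D_{u,w}$}
\label{sec:proof}

Since $R$ vanishes above degree $N$, the exponential $e^y=\sum_k y^k/k!$
is a polynomial function of $y\in V$ with values in $R$. Iterating the
first rule in~\eqref{eq:rules} gives
\begin{equation}
e^y\,\sigma_u=\sum_w\D_{u,w}(y)\,\sigma_w,
\qquad\textrm{and in particular}\qquad
e^y=\sum_w\D_w(y)\,\sigma_w.
\label{eq:exp}
\end{equation}
We now differentiate, integrate, and antisymmetrize $e^y$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
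(1) The $\sigma_w$ are a basis by Proposition~\ref{prop:model} and
Lemma~\ref{lem:top}. For $f\in\Sym(V)$, we have
$f(\partial)\,e^y=f\,e^y$. Taking $f\in\I_W$ and using~\eqref{eq:exp}, we
see that all the $\D_{u,w}$ are harmonic. Taking $f$ to represent
$\sigma_u$, we get
\begin{equation}
\sigma_u(\partial)\,\D_w=\D_{u,w}.
\label{eq:skew}
\end{equation}
At $y=0$, this reads $(\sigma_u,\D_w)_D=\delta_{u,w}$, so the $\D_w$ are
linearly independent. They span $\HH_W$, because Taylor's formula for a
harmonic polynomial $g$ gives
$$
g(y)=\sum_k\frac{(y^k,g)_D}{k!}=(e^y,g)_D
=\sum_w(\sigma_w,g)_D\,\D_w(y).
$$

(2) By (b), the map $v\mapsto w_\circ v$ reverses covers. It preserves
their multiplicities, since these are defined by multiplication on the
right. So it turns the chains from $\id$ to $w$ into the chains from
$w_\circ w$ to $w_\circ$, and $\D_w=\D_{w_\circ w,w_\circ}$.
Using~\eqref{eq:skew} twice, we obtain
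$$
\D_{u,w}=\sigma_u(\partial)\,\D_{w_\circ w,w_\circ}
=\sigma_u(\partial)\,\sigma_{w_\circ w}(\partial)\,\D_{w_\circ}.
$$

(3) In $\Sym(V)$, we have
\begin{equation}
\int_0^{(y,\alpha_i^\vee)}\frac{(y-t\alpha_i)^k}{k!}\,dt
=\frac{y^{k+1}-s_i(y)^{k+1}}{(k+1)!\;\alpha_i}
=A_i\left(\frac{y^{k+1}}{(k+1)!}\right).
\label{eq:integral}
\end{equation}
Pass to $R$ and sum over $k\geq0$. As $A_i(1)=0$, the result is
$$
\sum_w(I_i\,\D_w)(y)\,\sigma_w=A_i(e^y)
=\sum_{w:\;ws_i>w}\D_{ws_i}(y)\,\sigma_w,
$$
where the last step uses the second rule in~\eqref{eq:rules}. Now compare
coefficients.

(4) Applying $J=\Delta\,A_{w_\circ}$ to $e^y$ gives
$$
\sum_w(-1)^{\ell(w)}e^{w(y)}=\D_{w_\circ}(y)\,\Delta,
$$
and $\Delta=|W|\,\sigma_{w_\circ}$ is nonzero in $R$. The left side
vanishes whenever a reflection fixes $y$. So $\D_{w_\circ}$, which has
degree $N$, is a constant multiple of
$\prod_{\alpha\in\Phi^+}(y,\alpha^\vee)$. For $y=\rho$,
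identity~\eqref{eq:denominator} shows that the left side is $\Delta$ plus
terms of degree greater than $N$, and these vanish in $R$. Thus
$\D_{w_\circ}(\rho)=1$.
\end{proof}

\section{Corollaries and examples}
\label{sec:examples}

Define $c_{u,v}^w$ by $\sigma_u\sigma_v=\sum_w c_{u,v}^w\,\sigma_w$.
We recover Poincar\'e duality, along with the two expansions
of~\cite[Corollaries~6.9 and~6.10]{PS}.

\begin{corollary}
For $u,w\in W$, we have $c_{u,\,w_\circ w}^{w_\circ}=\delta_{u,w}$, and
$$
\D_{u,w}=\sum_v c_{u,v}^w\,\D_v,
\qquad
\D_w(y+z)=\sum_{u,v}c_{u,v}^w\,\D_u(y)\,\D_v(z).
$$
\end{corollary}

\begin{proof}
Parts (1) and (2) of the theorem give
$c_{u,\,w_\circ w}^{w_\circ}=(\sigma_u\sigma_{w_\circ w},\D_{w_\circ})_D
=\D_{u,w}(0)=\delta_{u,w}$. For the other claims, take the coefficient of
$\sigma_w$ in $e^y\sigma_u=\sum_v\D_v(y)\,\sigma_v\sigma_u$ and in
$e^{y+z}=e^ye^z$.
\end{proof}

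\begin{example}
Let $W=S_3$, $w=s_1s_2$, and $Y_i=(y,\alpha_i^\vee)$. Then
$w_\circ w=s_1$ and $\sigma_{s_1}(\partial)=\partial/\partial Y_1$.
The definition of $\D_w$ and parts (2) and (3) of the theorem give,
respectively, the three sides of
$$
\frac{Y_1Y_2+Y_2(Y_1+Y_2)}2
=\frac{\partial}{\partial Y_1}\,\frac{Y_1Y_2(Y_1+Y_2)}2
=\int_0^{Y_2}(Y_1+t)\,dt.
$$
\end{example}

\begin{example}
Let $W=S_n$, and let $x_1,\dots,x_n$ be the images of the coordinate
vectors in $V=\Q^n/\Q(1,\dots,1)$. The Vandermonde identity says that
$J(x_1^{n-1}x_2^{n-2}\cdots x_{n-1})=\Delta$, so this monomial represents
$\sigma_{w_\circ}$ by Lemma~\ref{lem:top}. Hence the Schubert polynomials,
which are its iterated divided differences, represent the $\sigma_v$.
If $w$ avoids $312$, then $w_\circ w$ avoids $132$, and its Schubert
polynomial is $x_1^{c_1}\cdots x_n^{c_n}$ with
$c_i=\#\{j>i\mid w_j>w_i\}$; see~\cite{Mac}. Parts (2) and (4) then give
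$$
\D_w=\det\left(\frac{y_i^{\,n-c_i-j}}{(n-c_i-j)!}\right)_{i,j=1}^n,
$$
where entries with a negative exponent are zero. This is the determinant
of~\cite[Theorem~13.4]{PS}. The $3412$-avoiding case of that theorem
follows, as it does there, by substituting in (2) the flagged Schur
polynomial that represents $\sigma_{w_\circ w}$~\cite{Wac}.
\end{example}

\begin{remark}
The root system has to be crystallographic only
for~\eqref{eq:denominator} and in order to work over $\Q$. With real
coefficients, the proofs of (1)--(3) apply to every finite Coxeter group.
Part (3) holds for infinite Coxeter groups of finite rank as well, in
their geometric representation. Indeed, replace $R$ by $\Sym(V)$ in the
proof of Proposition~\ref{prop:model}. We still have
$\Gamma\cap(0\oplus M)=0$, so $\Gamma$ is the graph of a map
$\Sym(V)\to M$ commuting with the $U_y$ and the $A_i$. It remains to apply
this map to~\eqref{eq:integral}.
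\end{remark}

\end{document}
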